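\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ac}{\mathcal A_0}
\newcommand{\Wc}{\mathcal W}
\newcommand{\p}{\mathfrak p}
\newcommand{\D}{\mathfrak D}
\newcommand{\N}{\mathfrak N}
\newcommand{\nn}{\mathbf n}
\newcommand{\nb}{\bar{\mathbf n}}
\newcommand{\ta}{\mathbf t}
\newcommand{\mm}{\mathbf m}
\newcommand{\uu}{\mathbf u}
\newcommand{\ub}{\bar{\mathbf u}}
\newcommand{\dd}{\mathbf d}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\leg}[1]{\left(\tfrac{#1}{\p}\right)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

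\begin{document}

\title[The sharp metaplectic Ramanujan bound]{The sharp form of the metaplectic Ramanujan conjecture over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\neq0$ be a cusp form of half-integral weight over a global function field of odd characteristic, of any level and depth, orthogonal to the unary theta series. We show that its normalized Fourier coefficients have maximal order exactly $2^{(1/2+o(1))\log|D|/\log\log|D|}$. The upper bound holds at every index, and for Hecke eigenforms it is uniform in the level. Over $\F_q(T)$ we construct a fixed form which reaches this order along square-free indices, far above the size expected over number fields. We deduce the sharp error term for representations by anisotropic ternary quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coefficients of half-integral weight forms: History}

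This paper is about one question.

\emph{How large can the Fourier coefficients of a cusp form of half-integral weight be?}

In integral weight the answer is classical. Deligne's theorem bounds the normalized Hecke eigenvalues by the divisor function, hence by $2^{(1+o(1))\log n/\log\log n}$, and the Sato--Tate law shows that this order is reached (compare Murty \cite{Mu}).

In half-integral weight over $\mathbb Q$ even the bound $n^\epsilon$ is open. By Waldspurger's formula \cite{Wa}, it amounts to the Lindel\"of hypothesis for the quadratic twists of a cusp form. At square-free $n$ the Riemann hypothesis gives $\exp(O(\log n/\log\log n))$. The large values found by Gun, Kohnen and Soundararajan \cite{GKS} have size $\exp(c\sqrt{\log n/\log\log n})$, and the conjectures of Farmer, Gonek and Hughes \cite{FGH} put the truth at $\exp(O(\sqrt{\log n\log\log n}))$.

Over function fields the Riemann hypothesis is a theorem, and it led to the following result.

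\begin{thm}[Altu\u g--Tsimerman \cite{AT}]\label{AT}
Let $p\equiv1\pmod 4$ be prime, and let $F$ be a cuspidal metaplectic form over $\F_p[T]$ of level $N$ and depth $0$ or $1$. For square-free $D$ of even degree, prime to $N$, its coefficients satisfy $|\lambda_F(D)|\ll_{F,\epsilon}|D|^{-1/2+\epsilon}$.
\end{thm}

The explicit estimate stated in \cite{AT} gives $|D|^\epsilon$ the shape $\exp((\frac12+o(1))\log|D|/\log\log|D|)$, and the authors announce that their method extends to other depths and fields. Since then Wei \cite{We} has studied metaplectic forms over function fields further, and Chuang and Wei \cite{CW} have proved Waldspurger's toric period formula there. For Dirichlet $L$-functions, the constant of \cite{AT} was lowered by a factor $\log 2$ in \cite{BCDGL,Fl} (see also \cite{CDDIR}), following Chandee and Soundararajan \cite{CS}. Large central values in quadratic families have been obtained by the resonance method, on the square-root scale mentioned above; see for instance \cite{DL}.

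\subsection{Results}

We remove the restrictions of Theorem \ref{AT}, make it uniform in $F$, and find the true order of growth. Some notation is needed; \S\ref{forms} has the details.

Let $k$ be a global function field with constant field $\F_q$, $q$ odd, and adele ring $\A$. Let $\Ac$ be the space of genuine cusp forms on $\widetilde{SL}_2(\A)$ orthogonal to all unary theta series, with the $L^2$-norm for the probability measure. The level of a form is an effective divisor $\N$, and a nebentypus is allowed. The depth of \cite{AT} is the multiplicity of $\infty$ in $\N$. For a nontrivial character $\psi$ of $\A/k$ put
\[W_F^\psi(g)=\int_{\A/k}F\left(\sm1x01 g\right)\psi(-x)\,dx .\]
An \emph{index} is a pair $(\psi,y)$ with $y\in\A^\times$, and its divisor is $\D=\dv\psi+2\dv y$. With $|\D|=q^{\deg\D}$, the normalized coefficient is
\[a_F(\psi,y)=|\D|^{1/2}\left|W^\psi_F\left(\sm y00{y^{-1}}\right)\right| .\]
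It vanishes unless $\D\geq0$.

For $k=\F_q(T)$, fix $\psi^0$ with divisor $-2\infty$. A polynomial $D\ne0$ gives the index $(\psi^0(D\,\cdot),y)$, where $y\in k_\infty^\times$ is chosen so that $\infty$ has multiplicity $0$ or $1$ in $\D$. We then write $a_F(D)$. In the notation of Theorem \ref{AT}, $a_F(D)\asymp|D|^{1/2}|\lambda_F(D)|$.

\begin{thm}[Uniform Ramanujan bound]\label{upper}
For each $\epsilon>0$ there is an effective $C=C(k,\epsilon)$ with the following property. If $F\in\Ac$ is a Hecke eigenform of level $\N$ and norm $1$, then at every index with $\D\ge0$
\[a_F(\psi,y)\leq C\,|(\N,\D)|^{1/2}\exp\left(\frac{(\frac12\log2+\epsilon)\log|\D|+C\log|\N|}{\log\log(3|\N||\D|)}\right).\]
\end{thm}

The greatest common divisor $(\N,\D)$ cannot be dropped. Indeed, translating $F$ by $\mathrm{diag}(\varpi_v^{-j},\varpi_v^{j})$ adds $2jv$ to both $\N$ and $\D$, and multiplies $a_F$ by $q_v^j$. The constant $\frac12\log2$ is optimal for every single form:

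\begin{thm}[Maximal order]\label{maximal}
For every nonzero $F\in\Ac$ of any level,
\[\limsup_{|\D|\to\infty}\ \frac{\log a_F(\psi,y)\cdot\log\log|\D|}{\log|\D|}=\frac{\log2}{2}.\]
The same holds with $\psi$ fixed, provided $a_F(\psi,\cdot)$ is not identically zero.
\end{thm}

The lower bound here comes from indices with large square factors. In view of \cite{FGH} one might expect a much better bound at the square-free indices of Theorem \ref{AT}. There is none.

\begin{thm}[Square-free indices]\label{squarefree}
Let $k=\F_q(T)$ with $q$ odd. There are a Hecke eigenform $F\in\Ac$ and infinitely many square-free $D$ of even degree, prime to the level, such that
\[a_F(D)=2^{(1/2+o(1))\log|D|/\log\log|D|}.\]
If $q\equiv1\pmod4$, then $F$ can be taken of depth $0$ and trivial nebentypus.
\end{thm}

Thus the optimal replacement for $|D|^\epsilon$ in Theorem \ref{AT} is $2^{(1/2+o(1))\log|D|/\log\log|D|}$. The proof also shows that the function field analogue of the prediction of \cite{FGH} fails for the quadratic twists of one fixed cusp form. We do not determine the maximal order on square-free indices of each individual form. The form in Theorem \ref{squarefree} is dihedral, and for forms with Zariski dense monodromy that question remains open.

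For quadratic forms we obtain the following. In \cite{AT} the error term is $|D|^{1/4+\epsilon}$, under parity and coprimality conditions on $D$.

\begin{cor}\label{ternary}
Let $Q$ be a ternary form over $\F_q[T]$, anisotropic over $k_\infty$. Let $r_Q(D)$ be its representation numbers, and $r_{\rm gen}(D)$ their weighted mean over the genus. For all nonconstant $D$ outside finitely many square classes,
\[r_Q(D)=r_{\rm gen}(D)+O_{Q,\epsilon}\left(|D|^{1/4}\,2^{(1/2+\epsilon)\log|D|/\log\log|D|}\right).\]
The constant $1/2$ cannot be lowered, unless $r_Q(D)=r_{\rm gen}(D)$ for all these $D$.
\end{cor}

The main tool is an exact Waldspurger type formula valid for all ramification. Formulas of this kind over number fields are due to Baruch--Mao \cite{BM} and Qiu \cite{Qi}. Like \cite{AT}, we follow Katok and Sarnak \cite{KS} and use Kohnen's genus character \cite{Ko}. At the ramified places we use a Schwartz function that is a Howe vector (see \cite{Ro}) for both groups at once, which makes the local integrals elementary.

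We set up metaplectic forms in \S\ref{forms} and bound $L$-functions in \S\ref{lindelof}. Theta lifts are studied in \S\ref{shimura}. The Waldspurger formula and Theorem \ref{upper} are proved in \S\ref{wald}, and Theorem \ref{maximal} and Corollary \ref{ternary} in \S\ref{maxsec}. The example behind Theorem \ref{squarefree} occupies \S\ref{example}. Local computations with the Weil representation are in Appendix \ref{app}.

\section{Metaplectic Forms Over Function Fields}\label{forms}

\subsection{Notation}

Let $g_k$ be the genus of $k$. At a place $v$ we have $k_v,\Oo_v,\p_v,\varpi_v,q_v$ as usual, and we often omit the subscript. The Legendre symbol is $\leg{\cdot}$. Put $\psi_\xi=\psi(\xi\,\cdot)$, and let $\chi_\xi$ be the quadratic character attached to $\xi\in k^\times$. Let $c=c_v(\psi)$ be the largest integer such that $\psi_v$ is trivial on $\p^{-c}$. Then $\dv\psi=\sum c_vv$ has degree $2g_k-2$.

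Let $G=SL_2$, with upper unipotent subgroup $U$, and $H=PGL_2$, with diagonal torus $A$. Write $[G]=G(k)\backslash G(\A)$, and similarly for $H$. In $G$ put $\nn(x)=\sm1x01$, $\nb(x)=\sm10x1$ and $\ta(a)=\mathrm{diag}(a,a^{-1})$. In $H$ the unipotent matrices are written $\uu(x),\ub(x)$, and $\dd(a)=\mathrm{diag}(a,1)$. The right translate of $F$ by $g$ is written $gF$.

We use self-dual measures on $k_v$, so $\vol(\p^j)=q_v^{-j-c/2}$. On $U\backslash G$ we use $ds_1ds_2$, where $(s_1,s_2)$ is the bottom row. On $A$ we use $da/|a|$, and on $A\backslash H$ we use $db\,dz$ at $\uu(b)\ub(z)$. Globally these give the Tamagawa measures on $G$ and $H$.

\subsection{The metaplectic group}

See \cite{Ge} and \cite[Appendix A]{AT} for the following facts. We enlarge the kernel $\{\pm1\}$ of the metaplectic cover $\widetilde G$ to the unit circle; genuine functions and representations extend uniquely. The unipotent subgroups and $G(k)$ have canonical and compatible lifts. The elements $\nn(\Oo_v),\nb(\Oo_v)$ generate a lift $K_v$ of $SL_2(\Oo_v)$, through which we also lift $\ta(\Oo_v^\times)$.

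A quadratic space $(V,\nu)$ of odd dimension has a genuine Weil representation on the Schwartz space of $V$, depending on $\psi$. In it, $\nn(x)$ multiplies $\phi$ by $\psi(x\nu)$, and $\nb(z)$ multiplies the Fourier transform of $\phi$ by $\psi(-z\nu)$. For $\nu(x)=x^2$ we call this representation $\omega^1$. Let $\mm(a)$ be the lift of $\ta(a)$ for which
\[\omega^1(\mm(a))\varphi(x)=|a|^{1/2}\varphi(ax).\]
It agrees with $\ta(a)$ for $a\in1+\p$. The \emph{unary theta series} are the functions $\sum_{x\in k}\omega^1(g)\varphi(x)$, for all $\psi$ and $\varphi$.

For $r\geq1$ put $I_v(r)=\nn(\Oo)\,\ta(1+\p^r)\,\nb(\p^r)$. A form has \emph{level} $\N=\sum N_vv$ if it is fixed by $K_v$ when $N_v=0$, and if for $N_v>0$ it is fixed by $I_v(N_v)$ and is an eigenvector of $\ta(\Oo_v^\times)$. Every smooth form is a torus translate of a finite sum of such forms. The cusp forms fixed by a given open compact subgroup are supported in a fixed compact set, so they form a finite dimensional space (see \cite{Ha} and \cite[\S2]{AT}).

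\subsection{Hecke operators}

Choose a character $\psi_v$ with $c=0$. Then $1_\Oo$ spans the $K_v$-fixed vectors of $\omega^1$. The double coset $K_v\mm(\varpi)K_v$ consists of those lifts $g$ of its image for which $\langle\omega^1(g)1_\Oo,1_\Oo\rangle>0$. Hence it is stable under inversion, and its cosets are represented by
\[\nn(b)\mm(\varpi)\ \ (b\in\Oo/\p^2),\qquad \overline{\mathfrak g(h)}\,\nn(h/\varpi)\ \ (h\in(\Oo/\p)^\times),\qquad\mm(\varpi)^{-1},\]
where $\mathfrak g(h)=q_v^{-1/2}\sum_{x\bmod\p}\psi(hx^2/\varpi)$. Let $\widetilde T_v$ be $q_v^{-1}$ times the sum of these elements. It is a self-adjoint operator on $K_v$-fixed vectors.

Let $e$ be $K_v$-fixed, and let $\ell$ be a linear functional with $\ell\circ\nn(x)=\psi(\xi x)\ell$. If $\xi\notin\Oo$ then $\ell(e)=\ell(\widetilde T_ve)=0$. If $\xi\in\Oo$, then $\sum_h\overline{\mathfrak g(h)}\psi(\xi h/\varpi)=q_v^{1/2}\leg\xi$, and so
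\begin{equation}\label{hecke}
\ell(\widetilde T_ve)=q_v\,\ell(\mm(\varpi)e)+q_v^{-1/2}\leg{\xi}\ell(e)+q_v^{-1}\ell(\mm(\varpi)^{-1}e).
\end{equation}
Replacing $\psi_v$ by $\psi_v(u\,\cdot)$, with $u$ a unit, multiplies $\widetilde T_v$ by $\leg u$. Given a global $\psi$, we use it to define $\widetilde T_v$ wherever $c_v(\psi)=0$. Taking $\ell$ to be evaluation at $0$ shows that a unary theta series for $\psi$ has eigenvalue $q_v^{1/2}+q_v^{-1/2}$ at almost all $v$.

A \emph{Hecke eigenform} of level $\N$ is an eigenfunction of $\widetilde T_v$ for all $v\nmid\N$. Let $F$ be one, with eigenvalue $\lambda_v$ at $v\nmid\N$. Suppose $v$ has multiplicity $0$ or $1$ in the divisor of $(\psi,y)$, and put $w_j=q_v^jW_F^\psi(\mm(y)\mm(\varpi_v)^j)$. Then \eqref{hecke} gives
\[w_1=(\lambda_v-\kappa)w_0,\qquad w_{j+1}=\lambda_vw_j-w_{j-1}\quad(j\ge1),\]
with $\kappa\in\{0,\pm q_v^{-1/2}\}$. Writing $\lambda_v=z+z^{-1}$ and $P_j=z^j+z^{j-2}+\dots+z^{-j}$, we get
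\begin{equation}\label{rec}
a_F(\psi,y\varpi_v^j)=|P_j-\kappa P_{j-1}|\;a_F(\psi,y).
\end{equation}

\section{The Lindel\"of Bound}\label{lindelof}

Let $\pi$ be a cuspidal representation of $H(\A)$ of conductor $\mathfrak f$. By Drinfeld \cite{Dr} and Lafforgue \cite[VI.9, VI.10]{La}, every $\pi_v$ is tempered, and $\pi$ corresponds to an irreducible two-dimensional Galois representation $\rho$ of weight $0$ and trivial determinant, with the same $L$-factors and conductor. By Deligne \cite{De},
\[L(s,\pi)=\prod_{j=1}^\Delta\left(1-e^{i\theta_j}q^{1/2-s}\right),\qquad\theta_j\in\mathbb R,\quad\Delta=\deg\mathfrak f+4g_k-4.\]
The next estimate is proved by the method of \cite{CS,BCDGL}.

\begin{prop}\label{Lbound}
Let $0<\delta<\frac12$, $R\geq3$ and $\log|\mathfrak f|\leq2R$. Then
\[\log\frac{|L(\frac12,\pi)|}{L(1,\pi,\Ad)}\leq\frac{\log2}{2(1-\delta)}\cdot\frac{\log|\mathfrak f|}{\log R}+O_{k,\delta}(R^{1-\delta}).\]
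\end{prop}

\begin{proof}
By Carneiro and Vaaler \cite[Theorem 1.5]{CV}, $\log|1-e^{i\theta}|$ is majorized by a trigonometric polynomial of degree $M$ with constant term $\log2/(M+1)$ and $m$th coefficient at most $1/(2|m|)$ in absolute value. Hence
\[\log|L(\tfrac12,\pi)|\leq\frac{\Delta\log2}{M+1}+\sum_{m=1}^M\frac1m\Big|\sum_je^{im\theta_j}\Big|.\]
The quantity $-q^{m/2}\sum_je^{im\theta_j}$ is a sum of $O_k(q^m)$ Frobenius traces, each of size at most $2$. So the last sum is $O_k(q^{M/2})$. Take $M=\lfloor2(1-\delta)\log_qR\rfloor$.

It remains to bound $L(1,\pi,\Ad)$ from below. The geometric invariants of $\Ad\rho$ come from nontrivial constant field characters $\chi$ with $\rho\otimes\chi\cong\rho$. Such a $\chi$ is quadratic, so there is at most one. The breaks of $\Ad\rho$ do not exceed those of $\rho$, so its conductor has degree $O(R)$. By Deligne, $L(s,\pi,\Ad)$ is therefore a polynomial $\prod_j(1-\alpha_jq^{-s})$ of degree $O_k(R)$ with $|\alpha_j|=q^{1/2}$, possibly divided by $(1+q^{-s})(1+q^{1-s})$. Counting points again gives $\sum_j\alpha_j^m\ll_k\min(q^m,Rq^{m/2})$. Expanding the logarithm at $s=1$, we get $\log L(1,\pi,\Ad)=O_k(\log R)$.
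\end{proof}

\section{Shimura Correspondence and a Local Niwa Lemma}\label{shimura}

\subsection{Siegel theta functions}

Fix $\psi$. Let $V$ be the space of matrices
\[X=(x_1,x_2,x_3)=\sm{x_2}{x_1}{x_3}{-x_2},\qquad\nu(X)=x_2^2+x_1x_3 .\]
Let $\omega$ be its Weil representation, with $H$ acting by $\omega(h)\phi(X)=\phi(h^{-1}Xh)$. We have $\omega(\mm(a))\phi(X)=|a|^{3/2}\phi(aX)$. The elements $\dd(a)$, $\uu(b)$, $\ub(z)$ send $X$ respectively to
\begin{equation}\label{action}
\begin{gathered}
(x_1/a,\ x_2,\ ax_3),\qquad(x_1+2bx_2-b^2x_3,\ x_2-bx_3,\ x_3),\\
(x_1,\ x_2+zx_1,\ x_3-2zx_2-z^2x_1)
\end{gathered}
\end{equation}
under $X\mapsto h^{-1}Xh$. Put $\hat\phi(x_2;s_1,s_2)=\int\phi(x_1,x_2,s_1)\psi(x_1s_2)\,dx_1$. In this model
\begin{equation}\label{mixed}
\begin{gathered}
\omega(g)\hat\phi(\,\cdot\,;s)=\omega^1(g)\big[\hat\phi(\,\cdot\,;sg)\big],\qquad
\omega(\dd(a))\hat\phi(x_2;s)=|a|\hat\phi(x_2;as),\\
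\omega(\uu(b))\hat\phi(x_2;0,1)=\psi(-2bx_2)\hat\phi(x_2;0,1).
\end{gathered}
\end{equation}
The theta kernel is $\theta_\phi(g,h)=\sum_{X\in V(k)}\omega(g,h)\phi(X)$.

Let $T_v$ be the usual Hecke operator on $H$, normalized so that its eigenvalue $\lambda_v(\pi)$ on a tempered $\pi_v$ lies in $[-2,2]$. If $c_v=0$ and $\phi=1_{V(\Oo)}$, we have Eichler's relation
\begin{equation}\label{eichler}
\widetilde T_v\phi=T_v\phi .
\end{equation}
Indeed, both sides vanish unless $\nu(X)\in\Oo$. In that case \eqref{hecke} gives
\[q_v^{1/2}\widetilde T_v\phi(X)=\phi(\varpi X)+\leg{\nu(X)}\phi(X)+q_v\phi(X/\varpi).\]
On the other side, $q_v^{1/2}T_v\phi(X)$ counts the index $q_v$ sublattices of $\Oo^2$ that are stable under $X$. This number is $q_v+1$ on $\varpi V(\Oo)$, is $1+\leg{\nu(X)}$ on the rest of $V(\Oo)$, is $1$ on the rest of $\varpi^{-1}V(\Oo)$, and is $0$ elsewhere.

\subsection{The two lifts}

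For $F\in\Ac$ and a cusp form $f$ on $H$, put
\[\theta(\phi,F)(h)=\int_{[G]}\theta_\phi(g,h)\overline{F(g)}\,dg,\qquad\theta(\phi,f)(g)=\int_{[H]}\theta_\phi(g,h)\overline{f(h)}\,dh .\]
The integrands have compact support, and $\langle\theta(\phi,f),F\rangle=\langle\theta(\phi,F),f\rangle$. Whittaker functions $\Wc$ on $H$ will be taken with respect to $\psi_{-2}$. Put $X_0=(0,1,0)$.

\begin{lemma}\label{lifts}
Both lifts are cuspidal, and
\begin{align}
\Wc_{\theta(\phi,F)}(h)&=\int_{U(\A)\backslash G(\A)}\overline{W^\psi_F(g)}\ \omega(g,h)\hat\phi(1;0,1)\,dg,\label{A}\\
W^\psi_{\theta(\phi,f)}(1)&=\int_{A(\A)\backslash H(\A)}\phi(h^{-1}X_0h)\int_{\A^\times/k^\times}\overline{f(\dd(a)h)}\,d^\times a\,dh.\label{B}
\end{align}
If $F$ is an eigenfunction of almost all $\widetilde T_v$, then all $\theta(\phi,F)$ lie in one irreducible cuspidal representation, with the same eigenvalues as $F$. If $f$ lies in an irreducible $\pi$, then $\theta(\phi,f)$ lies in $\Ac$ and has eigenvalue $\lambda_v(\pi)$ at almost all $v$.
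\end{lemma}

\begin{proof}
By Poisson summation, $\theta_\phi=\sum_{x_2\in k,\,s\in k^2}\omega(g,h)\hat\phi(x_2;s)$. The terms with $s=0$ form a unary theta series for $\psi$, which is orthogonal to $F$. The other $s$ form the orbit of $(0,1)$, whose stabilizer is $U(k)$. Unfolding gives
\[\theta(\phi,F)(h)=\sum_{x\in k}\int_{U(\A)\backslash G(\A)}\overline{W_F^{\psi_{x^2}}(g)}\ \omega(g,h)\hat\phi(x;0,1)\,dg .\]
By \eqref{mixed} this is the Fourier expansion along $\uu(b)$. The term $x=0$ vanishes since $F$ is cuspidal, and the term $x=1$ is \eqref{A}.

The constant term of $\theta(\phi,f)$ comes from $X=0$ and from the regular nilpotent orbit. Their stabilizers are $H$ and a unipotent group, so both contribute $0$. The $X$ with $\nu(X)=1$ form the orbit of $X_0$, with stabilizer $A$, which gives \eqref{B}.

The statements about eigenvalues follow from \eqref{eichler} and strong multiplicity one. Since $|\lambda_v(\pi)|\le2<q_v^{1/2}+q_v^{-1/2}$, the form $\theta(\phi,f)$ is orthogonal to every unary theta series.
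\end{proof}

\subsection{Test functions}\label{tests}

Fix a finite set $S$ of places and an integer $r\geq1$. At each place we define compact groups $J_v\subset\widetilde G_v$ and $J_v^H\subset H_v$, characters $\eta_v$ and $\eta_v^H$ of them, and a function $\phi_v$.

For $v\notin S$, let $\varepsilon_v\in\{0,1\}$ be the parity of $c$, and let $L=\p^{-c}\times\Oo\times\p^c\subset V$. Let $J_v$ be generated by $\nn(\p^{\varepsilon_v-c})$ and $\nb(\p^{c-\varepsilon_v})$, with $\eta_v=1$. Thus $J_v=\mm(y)K_v\mm(y)^{-1}$ when $c+2v(y)=\varepsilon_v$. Let $J_v^H$ be the stabilizer of $L$, a conjugate of $PGL_2(\Oo)$.

\emph{Even places} ($v\notin S$, $\varepsilon_v=0$). Take $\eta^H_v=1$ and $\phi_v=1_L$.

\emph{Odd places} ($v\notin S$, $\varepsilon_v=1$). Take $\eta_v^H=\leg{\det}$. Let $\phi_v$ be Kohnen's function. It is the function on $\varpi^{-1}L/L$ that is supported on the nonzero nilpotent classes, transforms by $\eta_v^H$, and equals $\leg{\varpi^{c+1}x_1}$ at $(x_1,0,0)$.

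\emph{Places in $S$.} Take
\begin{gather*}
J_v=\nn(\p^{-r-c})\,\ta(1+\p^r)\,\nb(\p^{3r+c}),\qquad J_v^H=\uu(\p^{-r-c})\,\dd(1+\p^r)\,\ub(\p^{3r+c}),\\
\phi_v(X)=\psi(-x_1)\,1_{\p^{-r-c}}(x_1)\,1_{1+\p^r}(x_2)\,1_{\p^{3r+c}}(x_3).
\end{gather*}
Both groups are conjugate under $GL_2(k_v)$ to principal congruence subgroups of level $\p^r$. The characters are trivial on the last two factors, and $\eta_v(\nn(x))=\psi(x)$, $\eta_v^H(\uu(b))=\psi(-2b)$.

A given smooth vector is fixed by the last two factors once $r$ is large. Its projection to the $\eta_v$-eigenspace of the first factor is then its $\eta_v$-average over $J_v$, and so transforms by $\eta_v$ under all of $J_v$. The same holds for $H$. These projections are the \emph{Howe vectors}.

\begin{lemma}\label{local}
\begin{enumerate}
\item $\phi_v$ transforms by $\eta_v$ under $J_v$ and by $\eta_v^H$ under $J_v^H$.
\item $\Phi_v(g)=\omega(g)\hat\phi_v(1;0,1)$ is supported on the image of $UJ_v$ in $G_v$, and $\alpha_v:=\Phi_v(1)\vol(U\backslash UJ_v)$ is nonzero.
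\item Let $\pi_v$ be irreducible and tempered, with a nonzero $\eta_v^H$-eigenvector. This vector is unique up to scalars, and its Whittaker function can be normalized by $\Wc_v(1)=1$. Put
\[\beta_v=\int_{A\backslash H}\phi_v(h^{-1}X_0h)\int\overline{\Wc_v(\dd(a)h)}\frac{da}{|a|}\,dh,\qquad\gamma_v=\int|\Wc_v(\dd(a))|^2\frac{da}{|a|}.\]
Then
\[\left|\frac{\beta_v}{\alpha_v\gamma_v}\right|=\begin{cases}q_v^{c/2-\varepsilon_v}\,\zeta_v(2)L(\frac12,\pi_v)/L(1,\pi_v,\Ad)&v\notin S,\\ q_v^{c/2+r}&v\in S.\end{cases}\]
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. Write $\phi,J,J^H,\eta,\eta^H,\alpha$ for the products over all places. Suppose $F$ is fixed by $J_v$ for $v\notin S$, and by the last two factors of $J_v$ for $v\in S$. Then \eqref{A} and Lemma \ref{local} give
\begin{equation}\label{A1}
\Wc_{\theta(\phi,F)}(1)=\alpha\,\overline{W_F^\psi(1)},\qquad\alpha\neq0.
\end{equation}
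In particular, if $F$ is an eigenfunction of almost all $\widetilde T_v$ and $W_F^\psi\ne0$, then some lift of $F$ is nonzero. We call the resulting cuspidal representation $\pi(F,\psi)$. It does not change when $\psi$ is replaced by $\psi_{\xi^2}$.

\subsection{A local form of Niwa's lemma}

\begin{lemma}\label{niwa}
Let $F\in\Ac$ be an eigenfunction of almost all Hecke operators, fixed by $I_v(N)$ for some $N\geq1$. Let $g$ have trivial component at $v$. Suppose that the function $w(a)=W_F^\psi(\mm(a)g)$ on $k_v^\times$ is not identically zero. Then $w(a)\ll|a|(1+|v(a)|)$, and $\pi(F,\psi)$ has conductor exponent at most $2N$ at $v$.
\end{lemma}

\begin{proof}
Since $W_F^{\psi_{\xi^2}}(g)=W_F^\psi(\ta(\xi)g)$, we may assume $c=c_v\in\{0,1\}$. After translating $F$ away from $v$ we may assume $g=1$. As $F$ is fixed by $\nn(\Oo)$, the function $w$ is supported in $\Oo$.

Away from $v$ choose the test functions as for \eqref{A1}. At $v$ take
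\[\phi_v(X)=\psi(-x_1)\,1_{\p^{-N-c}}(x_1)\,1_\Oo(x_2)\,1_{\p^N}(x_3).\]
Then $\hat\phi_v$ is a multiple of $1_\Oo(x_2)1_{\p^N}(s_1)1_{1+\p^N}(s_2)$. For $a\in k_v^\times$, substitute $g\mapsto\mm(a)g$ in \eqref{A}. By \eqref{mixed},
\[\Wc_{\theta(\phi,F)}(\dd(a))=|a|^{-1/2}\int\overline{W_F^\psi(\mm(a)g)}\ \omega(g)\hat\phi(a;0,1)\,dg,\]
where $a$ is viewed as an idele equal to $1$ away from $v$. At $v$ the integrand is supported on $U\,\ta(1+\p^N)\nb(\p^N)$. The last two factors fix $F$, and they fix $1_\Oo$ in $\omega^1$. So the right side is a nonzero constant times $|a|^{-1/2}\overline{w(a)}$.

This function therefore lies in the Kirillov model of the tempered representation $\pi_v$. Such functions are $O(|a|^{1/2}(1+|v(a)|))$, which gives the first claim.

By \eqref{action}, $\phi_v$ is fixed by $\uu(\p^{-c})$, $\dd(1+\p^N)$ and $\ub(\p^{N+c})$. So $\pi_v$ has a nonzero vector fixed by the principal congruence subgroup of level $\p^N$. It then has depth at most $N-1$, and conductor exponent at most $2N$.
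\end{proof}

If $v\nmid\N$ and $|\lambda_v|>2$, then \eqref{rec} grows exponentially in $j$, contradicting Lemma \ref{niwa}. So a Hecke eigenform in $\Ac$ with a nonzero coefficient has $|\lambda_v|\leq2$ for all $v\nmid\N$. The factor in \eqref{rec} therefore satisfies
\begin{equation}\label{recbound}
|P_j-\kappa P_{j-1}|\leq(j+1)(1+q_v^{-1/2}).
\end{equation}

\subsection{Decay of matrix coefficients}

\begin{lemma}\label{decay}
Let $F\in\Ac$ have norm $1$, be fixed by $I_v(N)$, and be an eigenvector of $\ta(\Oo^\times)$. Let $\psi'$ be a character of $k_v$ with $c(\psi')=d\geq0$. For $r\geq1$ let $\Pi_r$ be the projection to the $\psi'$-eigenspace of $\nn(\p^{-d-r})$. Then
\[\|\Pi_rF\|^2\leq3(d+2)^2\,q_v^{\min(d,N)-d-r}.\]
\end{lemma}

\begin{proof}
We first show that $\Ac$ is tempered at $v$. Consider the finite dimensional space of forms in $\Ac$ fixed by some $I_v(N')$ and by some open compact subgroup away from $v$. Let $\mathcal U$ be the average of $\nn(x)\mm(\varpi)$ over $x\in\Oo$. By the Iwahori factorization, $\mathcal U^j$ is $\mm(\varpi^j)$ followed by the projection back to this space.

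An eigenvalue $\mu$ of $\mathcal U$ has an eigenvector $F_1$ that is also an eigenfunction of almost all Hecke operators. Since $G(k)$ is dense in $G(k_v)$, we have $W_{F_1}^\psi(g)\neq0$ for some $\psi$ and some $g$ with $g_v=1$. Then $\psi_v$ is trivial on $\Oo$, so
\[W_{F_1}^\psi(\mm(\varpi^j)g)=\mu^jW_{F_1}^\psi(g).\]
Lemma \ref{niwa} gives $|\mu|\leq q_v^{-1}$. Hence $\langle\mm(\varpi^j)F_1,F_2\rangle\ll j^{O(1)}q_v^{-j}$ for all $F_1,F_2$ in the space. Any two forms can be moved into such a space by one torus element. By the Cartan decomposition, all matrix coefficients of $\Ac$ at $v$ lie in $L^{2+\epsilon}$ for every $\epsilon>0$.

By Cowling, Haagerup and Howe \cite[Theorems 1 and 2]{CHH}, this implies
\[|\langle gF,F\rangle|\leq\dim\langle K_vF\rangle\;\Xi(g),\]
where $\Xi$ is the Harish-Chandra function of $G_v$. Their proof uses only the Iwasawa decomposition, so it applies to the double cover. Here $\dim\langle K_vF\rangle\leq\frac43q_v^N$, and $\Xi(\nn(x))\leq(2j+1)q_v^{-j}$ when $\max(1,|x|)=q_v^j$.

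Now, with the measure giving $\Oo$ volume $1$,
\[q_v^{d+r}\|\Pi_rF\|^2=\int_{\p^{-d-r}}\langle\nn(x)F,F\rangle\,\psi'(-x)\,dx .\]
The matrix coefficient is invariant under $x\mapsto u^2x$ for units $u$, hence under multiplication by $1+\p$. So the shells $|x|\geq q_v^{d+2}$ contribute nothing, and we may take $r=1$. The bound by $\Xi$ shows that the integral is at most $\frac43q_v^N(d+2)^2$.

On the other hand, the $(q_v-1)/2$ characters $\psi'(u^2\cdot)$ are distinct on $\p^{-d-1}$, and the projections of $F$ to their eigenspaces have equal norms. Thus $\|\Pi_1F\|^2\leq2/(q_v-1)$, and the integral is also at most $3q_v^d$.
\end{proof}

\section{A Waldspurger Type Formula}\label{wald}

\subsection{The formula}

Keep the notation of \S\ref{tests}, and put $\D_0=\sum_{v\notin S}\varepsilon_vv$. For a cuspidal representation $\pi$ of $H(\A)$, let $\mathcal B_\pi$ be the finite dimensional space of $F\in\Ac$ that transform by $\eta$ under $J$ and satisfy $\widetilde T_vF=\lambda_v(\pi)F$ for almost all $v$.

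\begin{thm}\label{formula}
Suppose $\pi$ contains a nonzero vector $f$ transforming by $\eta^H$ under $J^H$. Then
\[\max_{F\in\mathcal B_\pi,\ \|F\|\leq1}|W_F^\psi(1)|^2=\frac{q^{g_k-1}}{2|\D_0|}\cdot\frac{\zeta^S(2)\,|L^S(\frac12,\pi)|}{L^S(1,\pi,\Ad)}\prod_{v\in S}q_v^r .\]
\end{thm}

\begin{proof}
By Lemma \ref{local}, $f$ is unique up to scalars. Normalize it by $\Wc_f(1)=1$. For $F\in\mathcal B_\pi$, the lift $\theta(\phi,F)$ lies in $\pi$ and transforms by $\eta^H$. By \eqref{A1} it equals $\alpha\overline{W_F^\psi(1)}f$. Put $F_0=\theta(\phi,f)$, which lies in $\mathcal B_\pi$ by Lemma \ref{lifts}. Adjointness gives
\[\langle F_0,F\rangle=\alpha\,\overline{W_F^\psi(1)}\,\|f\|^2\qquad(F\in\mathcal B_\pi).\]
So the maximum is $\|F_0\|^2/(|\alpha|^2\|f\|^4)$. Taking $F=F_0$, we see that it equals $|W_{F_0}^\psi(1)|/(|\alpha|\,\|f\|^2)$.

The inner integral in \eqref{B} is Hecke's integral at the central point, so $W_{F_0}^\psi(1)=\prod_v\beta_v$. The Rankin--Selberg method gives $\|f\|^2=2\prod_v\gamma_v$ (see \cite{Ja}, and \cite{CW} for this normalization). At almost all places $\beta_v=L(\frac12,\pi_v)/\zeta_v(2)$ and $\gamma_v=L(1,\pi_v,\Ad)/\zeta_v(2)$, and both products are understood by analytic continuation. Now apply Lemma \ref{local}(3), together with $\prod_vq_v^{c_v/2}=q^{g_k-1}$.
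\end{proof}

\subsection{Proof of Theorem \ref{upper}}

We may assume $a_F(\psi,y)\neq0$. Let $S$ be the support of $\N$, and write $\D=\sum D_vv$. For $v\notin S$ we have $D_v=2j_v+\varepsilon_v$ with $j_v\ge0$. Put $y'=y\prod_{v\notin S}\varpi_v^{-j_v}$. By \eqref{rec} and \eqref{recbound},
\begin{equation}\label{step1}
a_F(\psi,y)\leq a_F(\psi,y')\prod_{j_v>0}(j_v+1)(1+q_v^{-1/2}).
\end{equation}

The form $\mm(y')F$ is fixed by $J_v$ for $v\notin S$. Take $r$ large, and let $F'$ be its Howe vector at the places of $S$. Then $W_{F'}^\psi(1)=W_F^\psi(\mm(y'))\neq0$. Moreover $F'\in\mathcal B_\pi$ for $\pi=\pi(F,\psi)$, and by \eqref{A1} the hypothesis of Theorem \ref{formula} holds.

Conjugation by $\mm(y')$ turns the projection at $v\in S$ into the operator $\Pi_r$ of Lemma \ref{decay}, with $d=D_v$. Applying that lemma one place at a time gives
\[\|F'\|^2\leq|(\N,\D)|\prod_{v\in S}3(D_v+2)^2q_v^{-D_v-r}.\]
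The divisor of $(\psi,y')$ is $\D_0+\sum_{v\in S}D_vv$. We combine the last bound with Theorem \ref{formula} and \eqref{step1}. Each Euler factor at $S$ is restored at the cost of an absolute constant, since $\pi_v$ is tempered. The result is
\begin{equation}\label{step2}
a_F(\psi,y)^2\ll_k|(\N,\D)|\,\frac{|L(\frac12,\pi)|}{L(1,\pi,\Ad)}\prod_vb_v,
\end{equation}
where, with $C_0$ absolute,
\[b_v=\begin{cases}C_0(D_v+2)^2&v\in S,\\(j_v+1)^2(1+q_v^{-1/2})^2&v\notin S,\ j_v>0,\\1&\text{otherwise.}\end{cases}\]

The representation $\pi$ is unramified at the even places. At the odd places it is a ramified quadratic twist of an unramified representation. With Lemma \ref{niwa} at $v\in S$, this shows that its conductor satisfies $\mathfrak f\leq2\D_0+2\N$.

Put $R=\log(3|\N||\D|)$ and fix a small $\delta>0$. We may assume that $R$ is large in terms of $k$ and $\delta$, since otherwise \eqref{step2} is bounded. Proposition \ref{Lbound} gives
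\[\log\frac{|L(\frac12,\pi)|}{L(1,\pi,\Ad)}\leq\frac{\log2\cdot(\log|\D_0|+\log|\N|)}{(1-\delta)\log R}+O(R^{1-\delta}).\]
There are $O_k(R^{1-\delta})$ places with $q_v\leq R^{1-\delta}$, and each has $\log b_v\ll\log R$. At the other places,
\[\log b_v\leq2j_v(\log2+\delta)\quad(v\notin S),\qquad\log b_v\leq\delta D_v+C_\delta N_v\quad(v\in S).\]
We multiply these bounds by $\log q_v/((1-\delta)\log R)\geq1$ and sum, obtaining
\[\sum_v\log b_v\leq\frac{(\log2+\delta)(\log|\D|-\log|\D_0|)+C_\delta\log|\N|}{(1-\delta)\log R}+O(R^{1-\delta}\log R).\]
The error terms are at most $\delta R/\log R+O_{k,\delta}(1)$. Inserting both estimates in \eqref{step2} and taking $\delta$ small proves the theorem. All constants are effective. \qed

\section{Proofs of Theorem \ref{maximal} and Corollary \ref{ternary}}\label{maxsec}

\begin{proof}[Proof of Theorem \ref{maximal}]
The form $F$ is a finite sum of Hecke eigenforms of its level $\N$, so Theorem \ref{upper} gives the upper bound. By weak approximation at the places dividing $\N$, and the Iwasawa decomposition elsewhere, $F$ is determined by its values on the Borel subgroup. Hence some $a_F(\psi,y)$ is nonzero. Fix any such index.

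Some Hecke eigencomponent of $F$ has a nonzero coefficient at $(\psi,y)$. It is obtained from $F$ by a polynomial in finitely many $\widetilde T_v$. By \eqref{hecke}, each of its coefficients is bounded by a constant times a bounded number of coefficients of $F$, with the same $\psi$ and comparable $|\D|$. So we may assume that $F$ is an eigenform.

Let $\rho$ correspond to $\pi(F,\psi)$, and let $\delta>0$ be small. We claim that for infinitely many $n$, a positive proportion of the places of degree $n$ have $|\lambda_v|\geq2-\delta$. The identity component of the geometric monodromy group is semisimple, so that group is $SL_2$ or finite. In the first case the claim follows from Deligne's equidistribution theorem \cite[3.5.3]{De}. In the second case some power of a Frobenius element commutes with the whole image of $\rho$, so it is $\pm1$. Then $\rho$ has finite image, and the claim follows from Chebotarev's theorem.

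Let $M\asymp q^n/n$ be the number of these places, and multiply $y$ by the product of their uniformizers. For large $n$, \eqref{rec} shows that $a_F$ is multiplied by at least $(2-2\delta)^M$. The new divisor has
\[\log|\D|=2Mn\log q+O(1),\qquad\log\log|\D|=n\log q+O(1).\]
So the upper limit is at least $\frac12\log(2-2\delta)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ternary}]
Form the theta series $\Theta_Q$ with respect to $\psi^0$. At finite places use the characteristic function of the lattice, and at $\infty$ that of the compact open set $Q^{-1}(\p_\infty^2)$. Let $\Theta_{\rm gen}$ be the weighted mean over the genus. Since $Q$ is anisotropic, the constant term of $\Theta_Q$ comes from the zero vector and depends only on the genus. So $E=\Theta_Q-\Theta_{\rm gen}$ is a cusp form of some level; this is Siegel's theorem, as in \cite[Appendix A]{AT}.

Every index is equivalent to one of the form $(\psi^0_D,y)$ with $y\in k_\infty^\times$. When $\D\geq0$, the coefficient of $E$ there has absolute value $|y|^{3/2}|r_Q(D)-r_{\rm gen}(D)|$. Since $|\D|=q^{-2}|y|^{-2}$,
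\[a_E(\psi^0_D,y)=q^{-3/2}|\D|^{-1/4}\,|r_Q(D)-r_{\rm gen}(D)|.\]

Write $E$ as a finite sum of Hecke eigenforms. Suppose one of them, $F$, is not orthogonal to the unary theta series for some $\psi$. For a nonsquare $\xi$, its eigenvalues with respect to $\psi_\xi$ are $\chi_\xi(\varpi_v)(q_v^{1/2}+q_v^{-1/2})$ at almost all $v$. So $F$ is orthogonal to the unary theta series for $\psi_\xi$. This is all that the proofs of \eqref{A} and \eqref{A1} require. If $W_F^{\psi_\xi}$ were nonzero, we would therefore obtain a non-tempered cusp form on $H$, which is impossible. So the coefficients of $F$ lie in one square class.

Outside finitely many square classes, $E$ thus has the coefficients of a form in $\Ac$. Theorem \ref{maximal}, used with $|\D|\asymp|D|$, gives the error term. If $r_Q(D)\neq r_{\rm gen}(D)$ for one $D$ outside these classes, apply the same theorem with $\psi=\psi_D^0$ fixed. As $|\D|\geq|D|$ at every index, it shows that $1/2$ cannot be lowered.
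\end{proof}

\section{An Example: Proof of Theorem \ref{squarefree}}\label{example}

Supersingular quotients of Fermat curves are a familiar source of $L$-functions with many forced zeros; see Ulmer \cite{Ul}. We need such $L$-functions to be quadratic twists of one fixed cusp form, and we need their zeros to avoid the central point.

Let $k=\F_q(T)$ and $K=\F_{q^2}(T)$. If $q\equiv3\pmod4$, put $z=T$. If $q\equiv1\pmod4$, choose $\tau\in\F_{q^2}\setminus\F_q$ with $\tau^2\in\F_q$, and put $z=(T-\tau)/(T+\tau)$. In the first case conjugation of $K/k$ fixes $z$ and inverts $\sqrt{-1}$. In the second it inverts $z$ and fixes $\sqrt{-1}$. In both cases $K(z^{1/4})/k$ is dihedral of order $8$.

Let $\mu$ be a faithful character of $\mathrm{Gal}(K(z^{1/4})/K)$. The representation $\mathrm{Ind}_K^k\mu$ is irreducible with determinant $(-1)^{\deg}$. So $\mathrm{Ind}_K^k\mu\otimes i^{\deg}$ has trivial determinant, and it corresponds to a cuspidal representation $\pi_0$ of $H(\A)$ \cite[\S12]{JL}. The set $S$ of ramified places is $\{0,\infty\}$ if $q\equiv3\pmod4$. It is the single place $P=T^2-\tau^2$ if $q\equiv1\pmod4$.

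Let $n\geq2$ be a power of $2$. Put $\ell=q^n$ and $m=(\ell-1)/2$, so that $m$ is even and prime to $q$. Define
\[D_n=\begin{cases}T^m+1&q\equiv3\pmod4,\\(T-\tau)^m+(T+\tau)^m&q\equiv1\pmod 4.\end{cases}\]
This is a square-free polynomial of degree $m$ over $\F_q$, prime to the finite places of $S$. In $K$ it equals $z^m+1$ times a square.

\begin{prop}\label{Lexample}
$L(s,\pi_0\otimes\chi_{D_n})=(1+q^{n(1-2s)})^{m/n}$. In particular the central value is $2^{m/n}$.
\end{prop}

\begin{proof}
The $L$-function is $\Lambda(-q^{-2s})$, where $\Lambda(u)=\exp(\sum_jS_ju^j/j)$ is the $L$-function of the character $\mu\chi_{D_n}$ of $K$. Explicitly,
\[S_j=\sum_{z\in\F_{q^{2j}}^\times}\iota\big(z^{(q^{2j}-1)/4}\big)\,\chi(z^m+1).\]
Here $\chi$ is the quadratic character, and $\iota$ identifies the fourth roots of unity in $\F_{q^2}$ with those in $\mathbb C$. The character $\mu\chi_{D_n}$ is tamely ramified at $m+2$ geometric points. By Weil, $\Lambda$ is a polynomial of degree $m$ whose inverse roots have absolute value $q$.

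Suppose $n\nmid j$. Then $\mathrm{ord}_2(q^{2j}-1)\leq\mathrm{ord}_2(q^n-1)=\mathrm{ord}_2(m)+1$. Take $\zeta\in\F_{q^{2j}}^\times$ whose order is half the $2$-part of $q^{2j}-1$. Then $\zeta^m=1$ and $\zeta^{(q^{2j}-1)/4}=-1$. The substitution $z\mapsto\zeta z$ shows that $S_j=0$.

For $j=n$ the field is $\F_{\ell^2}$, and $w=z^m$ runs $m$ times over the roots of unity of order dividing $2(\ell+1)$. So
\[S_n=m\sum_w\iota\big(w^{(\ell+1)/2}\big)\chi(w+1).\]
If $w^{\ell+1}=1$ and $w\neq-1$, then $(w+1)^{\ell-1}=w^{-1}$. Hence $\chi(w+1)=\iota(w^{-(\ell+1)/2})$, and the term equals $1$. There are $\ell$ such terms.

If $w^{\ell+1}=-1$, the terms for $w$ and $w^{-1}$ cancel. Indeed, the values of $\iota$ are $i$ and $-i$, while $\chi(w^{-1}+1)=\chi(w+1)$ because $w$ is a square.

Thus $S_n=m\ell$, which is equality in Weil's bound. So every inverse root has $n$th power $-\ell$, and $S_{nj}=-m(-\ell)^j$. Therefore $\Lambda(u)=(1+\ell u^n)^{m/n}$. Since $n$ is even, the result follows.
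\end{proof}

\begin{proof}[Proof of Theorem \ref{squarefree}]
Let $\psi=\psi^0_{D_n}$ and $\pi=\pi_0\otimes\chi_{D_n}$. The odd places are the prime factors of $D_n$, and these are exactly the places where $\chi_{D_n}$ ramifies. So $\pi_v$ has an $\eta_v^H$-eigenvector for every $v\notin S$.

For $v\in S$ there are only finitely many possible $\pi_v$, and a change of $\psi_v$ only conjugates $(J_v^H,\eta_v^H)$. So one value of $r$, independent of $n$, gives a nonzero Howe vector in each $\pi_v$.

The factors $L(s,\pi_v)$ for $v\in S$ are trivial, and $L^S(1,\pi,\Ad)$ does not depend on $n$. By Theorem \ref{formula} and Proposition \ref{Lexample}, there is a unit vector in $\mathcal B_\pi$ with $|W^\psi(1)|^2\asymp2^{m/n}/|D_n|$. Let $F_n$ be its translate by $\mm(y)^{-1}$, where $y=\varpi_\infty^{(m+2)/2}$. Then
\begin{equation}\label{big}
a_{F_n}(D_n)\gg2^{m/2n}.
\end{equation}
Moreover $F_n$ is fixed by $K_v$ for $v\notin S$ and by $I_v(3r)$ for $v\in S$.

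These conditions define a finite dimensional subspace of $\Ac$ that does not depend on $n$. It has an orthonormal basis of Hecke eigenforms of level $3r\sum_{v\in S}v$. One basis element $F$ must satisfy \eqref{big} for infinitely many $n$. Since $m/n\sim\log|D_n|/\log\log|D_n|$, this is the required lower bound. Theorem \ref{upper} supplies the matching upper bound.

Now let $q\equiv1\pmod4$. Then $\infty\notin S$, so the depth is $0$, and it remains to make the nebentypus trivial. The identity $-1=(\nn(1)\nb(-1)\nn(1))^2$ shows that the central element $-1\in G(k)$ is the product of the elements $-1\in K_v$. Since $F_n$ is fixed by $K_v$ for $v\neq P$, it is also fixed by $-1\in K_P$.

Consider the function $u\mapsto W_{F_n}^\psi(\mm(y)\ta(u))$ on $\Oo_P^\times$. As $F_n$ transforms by $\psi_P$ under $\nn(\p^{-r})$, this function is supported on $\pm(1+\p^r)$. It is constant there, because $F_n$ is fixed by $\ta(1+\p^r)$ and by $-1$. So averaging $F_n$ over $\ta(\Oo_P^\times)$ preserves \eqref{big} and does not increase the norm. We may therefore choose $F$ among the forms fixed by $\ta(\Oo_P^\times)$.
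\end{proof}

\appendix

\section{Weil representation: proof of Lemma \ref{local}}\label{app}

We write $q$ for $q_v$ and drop the index $v$. By \eqref{action}, the element $\uu(b)\ub(z)$ carries $X_0$ to $(2b,\,1+2bz,\,-2z(1+bz))$. So $A\backslash H$ is the quadric $\nu=1$, and $db\,dz=dx_1dx_3/|x_2|=dX/d\nu$.

\subsection{Places outside $S$}

The lattice $L$ is unimodular, has volume $q^{-3c/2}$, and has dual $\varpi^{-c}L$ with respect to $\psi$.

At an even place, $\nu\in\Oo$ on the support of $\phi$, and $\nu\in\p^{-2c}$ on the support of its Fourier transform. So $\nn(\p^{-c})$ and $\nb(\p^c)$ fix $\phi$.

At an odd place, note that a function on $V(\F_q)$ transforming by $\leg{\det}$ is supported on the nonzero nilpotent elements. This is because the centralizer of a semisimple element contains an element of nonsquare determinant. The remark applies to $\phi$, and also to its Fourier transform, which is a function on $\varpi^{-c}L/\varpi^{1-c}L$. So $\nu$ lies in $\p^{-1}$ and in $\p^{1-2c}$ on the two supports. Hence $\nn(\p^{1-c})$ and $\nb(\p^{c-1})$ fix $\phi$. This proves (1).

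For (2), the Iwasawa decomposition reduces us to
\[\Phi(\mm(a))=|a|^{1/2}\int\phi(x_1,a,0)\,\psi(x_1/a)\,dx_1 .\]
This vanishes unless $a\in\Oo$. At an even place it is then nonzero only for units $a$, and $\Phi(1)=q^{c/2}$. At an odd place it is a Gauss sum over $v(x_1)=-c-1$. Again it is nonzero only for units $a$, and $|\Phi(1)|=q^{(c+1)/2}$. The bottom rows of $J$ are the primitive vectors of $\p^{c-\varepsilon}\times\Oo$, which have volume $q^{\varepsilon-2c}/\zeta(2)$. Hence
\[|\alpha|=q^{3(\varepsilon-c)/2}/\zeta(2).\]

For (3), the eigenvector is the spherical vector of $\pi$ at an even place. At an odd place it is the spherical vector of $\pi\otimes\chi$, with $\chi$ a ramified quadratic character. So it is unique, and $\Wc(\dd(a))$ is the standard spherical Kirillov function, multiplied by $\chi(a)$ in the odd case. In both cases
\[\gamma=q^{-c/2}L(1,\pi,\Ad)/\zeta(2).\]
A $2\times2$ matrix over $\Oo$ that is not scalar modulo $\p$ is conjugate to its companion matrix. So the support of $\phi$ meets the quadric in one $J^H$-orbit, and the integrand of $\beta$ is constant on this orbit.

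At an even place the orbit is that of $X_0$. By Hensel's lemma its volume is
\[(q^2+q)\vol(\varpi L)/\vol(\p)=q^{-c}(1+q^{-1}).\]
The inner integral is $q^{-c/2}(1-q^{-1})L(\frac12,\pi)$. So $\beta=q^{-3c/2}L(\frac12,\pi)/\zeta(2)$.

At an odd place the orbit is that of $(2b,1,0)$ with $v(b)=-c-1$. Its volume is
\[(q^2-1)\vol(L)/\vol(\p^{-1})=q^{1-c}/\zeta(2).\]
The inner integral is the conjugate of $\int\Wc(\dd(a))\psi(-2ab)\,da/|a|$. Only units $a$ contribute, and they give a Gauss sum of absolute value $q^{-(1+c)/2}$. So $|\beta|=q^{(1-3c)/2}/\zeta(2)$, while $L(\frac12,\pi)=1$.

In both cases $|\beta/(\alpha\gamma)|$ has the stated value.

\subsection{Places in $S$}

On the support of $\phi$ we have $\nu\in1+\p^r$, so $\nn(x)$ acts by $\psi(x)$ for $x\in\p^{-r-c}$. Clearly $\ta(1+\p^r)$ fixes $\phi$. The Fourier transform of $\phi$ is supported in $\p^{-3r-2c}\times\p^{-r-c}\times\Oo$, where $\nu\in\p^{-3r-2c}$. So $\nb(\p^{3r+c})$ fixes $\phi$. The transformation law under $J^H$ is immediate from \eqref{action}. This proves (1).

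Next,
\[\hat\phi=\vol(\p^{-r-c})\,1_{1+\p^r}(x_2)\,1_{\p^{3r+c}}(s_1)\,1_{1+\p^r}(s_2).\]
By \eqref{mixed}, $\Phi$ is supported on $UJ$, and $\alpha=\vol(\p^{-r-c})\vol(\p^{3r+c})\vol(\p^r)$. This proves (2).

The Kirillov function of an $\eta^H$-eigenvector is supported on $1+\p^r$, by the action of $\uu(\p^{-r-c})$. It is constant there, by the action of $\dd(1+\p^r)$. So the eigenvector is unique, $\Wc(\dd(a))=1_{1+\p^r}(a)$, and $\gamma=\vol(\p^r)$.

Finally, $\uu(b)\ub(z)$ carries $X_0$ into the support of $\phi$ exactly when $b\in\p^{-r-c}$ and $z\in\p^{3r+c}$. The integrand of $\beta$ then equals $\vol(\p^r)$. Hence $\beta=\alpha$, and $\beta/(\alpha\gamma)=q^{r+c/2}$. \qed

\begin{thebibliography}{BCDGL}

\bibitem[AT]{AT} S. A. Altu\u g and J. Tsimerman, \emph{Metaplectic Ramanujan conjecture over function fields with applications to quadratic forms}, Int. Math. Res. Not. (2014); arXiv:1008.0430.

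\bibitem[BM]{BM} E. M. Baruch and Z. Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. 17 (2007).

\bibitem[BCDGL]{BCDGL} A. Bucur, E. Costa, C. David, J. Guerreiro and D. Lowry-Duda, \emph{Traces, high powers and one level density for families of curves over finite fields}, arXiv:1610.00164.

\bibitem[CDDIR]{CDDIR} E. Carneiro, P. Darbar, M. K. Das, T. Ismoilov and A. P. Ramos, \emph{Littlewood's estimates for $L$-functions in the hyperelliptic ensemble}, arXiv:2509.21019.

\bibitem[CV]{CV} E. Carneiro and J. D. Vaaler, \emph{Some extremal functions in Fourier analysis, II}, Trans. Amer. Math. Soc. 362 (2010); arXiv:0809.4050.

\bibitem[CS]{CS} V. Chandee and K. Soundararajan, \emph{Bounding $|\zeta(\frac12+it)|$ on the Riemann hypothesis}, Bull. Lond. Math. Soc. 43 (2011).

\bibitem[CW]{CW} C.-Y. Chuang and F.-T. Wei, \emph{Waldspurger formula over function fields}, arXiv:1611.02601.

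\bibitem[CHH]{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[DL]{DL} Z. Dong and L. Liu, \emph{Extreme values of quadratic Hecke $L$-functions}, arXiv:2609.16807.

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Proof of the Petersson conjecture for $GL(2)$ over a global field of characteristic $p$}, Funct. Anal. Appl. 22 (1988).

\bibitem[FGH]{FGH} D. W. Farmer, S. M. Gonek and C. P. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. 609 (2007).

\bibitem[Fl]{Fl} A. Florea, \emph{The fourth moment of quadratic Dirichlet $L$-functions over function fields}, Geom. Funct. Anal. 27 (2017).

\bibitem[Ge]{Ge} S. Gelbart, \emph{Weil's representation and the spectrum of the metaplectic group}, Lecture Notes in Math. 530, 1976.

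\bibitem[GKS]{GKS} S. Gun, W. Kohnen and K. Soundararajan, \emph{Large Fourier coefficients of half-integer weight modular forms}, arXiv:2004.14450.

\bibitem[Ha]{Ha} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974).

\bibitem[Ja]{Ja} H. Jacquet, \emph{Automorphic forms on $GL(2)$, Part II}, Lecture Notes in Math. 278, 1972.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $GL(2)$}, Lecture Notes in Math. 114, 1970.

\bibitem[KS]{KS} S. Katok and P. Sarnak, \emph{Heegner points, cycles and Maass forms}, Israel J. Math. 84 (1993).

\bibitem[Ko]{Ko} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. 271 (1985).

\bibitem[La]{La} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem[Mu]{Mu} M. R. Murty, \emph{Oscillations of Fourier coefficients of modular forms}, Math. Ann. 262 (1983), 431--446.

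\bibitem[Qi]{Qi} Y. Qiu, \emph{The Whittaker period formula on metaplectic $SL_2$}, arXiv:1308.2353.

\bibitem[Ro]{Ro} F. Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in Lecture Notes in Math. 466, 1975.

\bibitem[Ul]{Ul} D. Ulmer, \emph{$L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields}, Invent. Math. 167 (2007).

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. 60 (1981).

\bibitem[We]{We} F.-T. Wei, \emph{On metaplectic forms over function fields}, Math. Ann. 355 (2013).

\end{thebibliography}

\end{document}
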